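\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Lazebnik's conjecture on proper colourings\\ for graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_r(n)$ be the $r$-partite Tur\'an graph of order $n$. Lazebnik conjectured that, for all $n\ge r$ and $q\ge r$, it has more proper $q$-colourings than any other graph with the same numbers of vertices and edges. Ma and Naves found counterexamples with up to about $r^2/(200\log r)$ colours. Apart from a few special values of $q$, the known positive results require one of $n$ and $q$ to be large in terms of the other.

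We prove that the conjecture holds for \emph{every} $n$ whenever $q\ge Cr^2$, where $C$ is an absolute constant. The bound on $q$ is best possible up to a factor $O(\log r)$. The proof applies the counting version of Zykov symmetrisation, due to Pikhurko, Staden and Yilma, to a reweighted chromatic polynomial.
\end{abstract}

\section{Introduction and results}

For a graph $G$ and a positive integer $q$, let $P(G;q)$ be the number of \emph{proper $q$-colourings} of $G$, that is, of maps $V(G)\to[q]:=\{1,\dots,q\}$ under which adjacent vertices get different values. Linial~\cite{Lin} and Wilf~\cite{Wilf} asked which graphs of given order and size maximise $P(G;q)$. We consider the case when the size is $t_r(n)$, the number of edges in the complete $r$-partite graph $T_r(n)$ with $n$ vertices and parts as equal as possible. Here Lazebnik proposed the following answer (see~\cite{LPW}).

\begin{conjecture}[Lazebnik]\label{conj}
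Let $n,q\ge r\ge2$. If $G\not\cong T_r(n)$ has $n$ vertices and $t_r(n)$ edges, then $P(G;q)<P(T_r(n);q)$.
\end{conjecture}

\subsection{Previous work}

The case $q=r$ follows from Tur\'an's theorem. The case $q=r+1$ was settled for all $n$ by Lazebnik and Tofts~\cite{LT}, following work of Lazebnik, Pikhurko and Woldar~\cite{LPW} and of Loh, Pikhurko and Sudakov~\cite{LPS}. Tofts~\cite{Tofts} settled the case $(r,q)=(2,4)$.

The other positive results lie at two extremes. At one of them, Lazebnik~\cite{Laz} proved the conjecture for $q=\Omega(n^6)$. At the other, $q$ is fixed and $n\to\infty$. For this range, Loh, Pikhurko and Sudakov~\cite{LPS} used the Regularity Lemma to reduce the asymptotic problem to a finite optimisation problem. Building on this, the conjecture was proved for $n\ge n_0(q)$ by Norine~\cite{Nor} when $r$ divides $q$, and by Fuentes~\cite{Fue} when $r=2$ and $q\ge5$ is odd.

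Ma and Naves~\cite{MN} showed that some restriction on $q$ is necessary.

\begin{theorem}[Ma and Naves~\cite{MN}]\label{MN}
If $r\ge50000$ and $20r\le q_0\le r^2/(200\log r)$, then Conjecture~\ref{conj} fails for some $n$ and some $q$ with $|q-q_0|\le r$.
\end{theorem}

They also proved an approximate positive result: if $r$ is large, $q\ge100r^2/\log r$ is fixed and $n\to\infty$, then every extremal graph is within $o(n^2)$ edits of $T_r(n)$.

This leaves the question whether Conjecture~\ref{conj} is true, for all $n$, once $q$ is large in terms of $r$. As far as we know, this was open for every $r$, including $r=2$.

\subsection{New results}

We answer this question with a nearly optimal bound.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that Conjecture~\ref{conj} holds for all $r\ge2$, all $q\ge Cr^2$ and all $n\ge r$.
\end{theorem}

Let $q^*(r)$ be the least integer such that the conjecture holds for all $q\ge q^*(r)$ and all $n$. By Theorems~\ref{MN} and~\ref{main}, for large $r$ we have
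\[
\frac{r^2}{200\log r}-r-1\le q^*(r)\le Cr^2+1 .
\]
We do not remove the logarithmic gap, and we do not compute $C$. Combining Theorem~\ref{main} with~\cite{LT,Nor,Fue} gives the following.

\begin{corollary}
For $r=2$, Conjecture~\ref{conj} holds for all but finitely many pairs $(n,q)$. For each $r$, it holds for all but finitely many pairs $(n,q)$ with $r\mid q$.\hfill$\square$
\end{corollary}

Our starting point is an idea of Pikhurko, Staden and Yilma~\cite{PSY}, who studied the Erd\H os--Rothschild problem on edge-colourings. They observed that two non-adjacent vertices extend a colouring of the rest of the graph independently. Hence Zykov's cloning operation~\cite{Zyk} can be applied to the \emph{number} of colourings, and some maximiser is complete multipartite.

Cloning changes the number of edges, so we attach exponential weights to edges and triangles, much as Bollob\'as~\cite{Bol} did with linear combinations of clique counts. The resulting reduction is exact for all $n$ and $q$. When $n$ is small compared with $q^2/r$, we show that $T_r(n)$ maximises the weighted count. For larger $n$ this can be false, but the reduction is still accurate enough to drive a stability argument in the spirit of Simonovits~\cite{Sim}.

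Section~\ref{sym} deals with symmetrisation, and Section~\ref{cmp} with estimates for complete multipartite graphs. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{remarks} closes with some remarks. Throughout, we write
\[
T:=T_r(n),\qquad s:=n/r,\qquad k:=\lfloor s\rfloor,\qquad P(G):=P(G;q).
\]
The complete multipartite graph with part sizes $\bm m=(m_1,m_2,\dots)$ is $K_{\bm m}$, and $T=K_{\bm s}$, where $\bm s=(s_1,\dots,s_r)$. The $i$th unit vector is $\bm e_i$. Logarithms are natural and $\|\cdot\|$ is the Euclidean norm.

\section{Symmetrisation and the defect of a graph}\label{sym}

For a vertex $v$ of a graph $G$, let $A_v$ be the set of vertices not adjacent to $v$, including $v$ itself, and let $x_v:=|A_v|$. Define
\begin{align*}
b(G)&:=\tfrac12\textstyle\sum_v x_v=\tfrac12|V(G)|^2-e(G),\\
\Delta(G)&:=\textstyle\sum_v(x_v-k)(x_v-k-1)+\#\{\text{triples of vertices spanning exactly one edge}\},\\
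\Phi_\mu(G)&:=P(G)\,e^{-\mu b(G)}\qquad(\mu\in\mathbb R).
\end{align*}
We call $\Delta(G)$ the \emph{defect} of $G$. It is non-negative, and it vanishes exactly when $G$ is complete multipartite with all parts of size $k$ or $k+1$. The order and size of such a graph determine how many parts of each size it has. Thus $T$ is the only graph with $n$ vertices, $t_r(n)$ edges and defect zero.

If $G$ has $k_3(G)$ triangles, then the number of triples spanning exactly one edge is
\[
(|V(G)|-2)e(G)-2\sum_v\binom{d(v)}2+3k_3(G).
\]
The squares of the degrees therefore cancel in $\Delta(G)$. So, for graphs of a given order, $\Delta(G)$ is an affine function of $e(G)$ and $k_3(G)$.

\begin{lemma}\label{zykov}
Let $q'\in\mathbb N$ and $c_1,c_2\in\mathbb R$, and let $K$ be a complete multipartite graph, possibly with one part. Among the graphs $G\supseteq K$ on $V(K)$, the quantity
\[
\Psi(G):=P(G;q')\,e^{c_1b(G)+c_2\Delta(G)}
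\]
is maximised by a complete multipartite graph.
\end{lemma}

\begin{proof}
We follow~\cite{PSY}. We may assume that the maximum is positive. Call two vertices \emph{twins} if they have equal neighbourhoods, and take a maximiser $G$ with the most pairs of twins. Suppose that $u,v$ are non-adjacent and are not twins, and that $u$ has at least as many twins as $v$. Obtain $G_u$ by giving $v$ the neighbourhood of $u$, and define $G_v$ symmetrically. Both graphs contain $K$.

For a proper $q'$-colouring $\sigma$ of $G-u-v$, let $\sigma_u$ and $\sigma_v$ be the numbers of colours available at $u$ and $v$. Then
\[
P(G;q')^2=\Big(\sum_\sigma\sigma_u\sigma_v\Big)^2\le\sum_\sigma\sigma_u^2\sum_\sigma\sigma_v^2=P(G_u;q')P(G_v;q').
\]
No edge or triangle contains both $u$ and $v$, so each of $b(G)$ and $\Delta(G)$ is the average of its values at $G_u$ and $G_v$. Hence $\Psi(G)^2\le\Psi(G_u)\Psi(G_v)$, and $G_u$ is also a maximiser. It has more pairs of twins than $G$, a contradiction. So all non-adjacent vertices of $G$ are twins.
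\end{proof}

\begin{corollary}\label{crit}
Suppose that, for some $\mu$, every complete multipartite graph $H$ of order $n$ satisfies $\Phi_\mu(H)\le\Phi_\mu(T)$, with strict inequality if $\Delta(H)>0$. Then Conjecture~\ref{conj} holds for $(r,q,n)$.
\end{corollary}

\begin{proof}
For small $\eps>0$, the inequality $\Phi_\mu(H)e^{\eps\Delta(H)}\le\Phi_\mu(T)$ holds for all complete multipartite graphs of order $n$. By Lemma~\ref{zykov}, it holds for all graphs of order $n$. A graph $G$ as in the conjecture has $b(G)=b(T)$ and $\Delta(G)>0$.
\end{proof}

\section{Colourings of complete multipartite graphs}\label{cmp}

\subsection{Probabilistic tools}

By a \emph{Bernoulli sum} we mean a sum of finitely many independent Bernoulli variables and an independent Poisson variable with positive mean.

\begin{lemma}\label{bern}
Let $S$ be a Bernoulli sum with variance $V$.
\begin{itemize}
\item[(a)] The law of $S$ is strictly log-concave and has a mode at $\lfloor\E S\rfloor$ or $\lceil\E S\rceil$.
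\item[(b)] We have $|\E e^{itS}|\le e^{-V(1-\cos t)}$. As $V\to\infty$, the variable $S$ is asymptotically normal and, uniformly in $j$,
\[
\sqrt{2\pi V}\,\pr(S=j)=e^{-(j-\E S)^2/2V}+o(1).
\]
\item[(c)] If $|j-\E S|+1=o(V)$, then $\pr(S=j+1)/\pr(S=j)=1+O\big((|j-\E S|+1)/V\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Newton's inequality together with Darroch's theorem~\cite{Dar}, and (b) is the standard local limit theorem; see~\cite{Pit}. The Poisson summand is handled as a limit of binomial variables with the same mean.

For (c), write the ratio as $e^{-t}$ and tilt the law of $S$ by $e^{tS}$. The tilted law has modes $j$ and $j+1$, so its mean is within $2$ of $j$. Under the tilt $e^{t'S}$, the derivative of the mean with respect to $t'$ is the variance, which is at least $e^{-|t'|}V$. Hence $(1-e^{-|t|})V\le|j-\E S|+2$.
\end{proof}

\begin{lemma}\label{cost}
If a graph $H$ has $m$ edges, then
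\[
P(H;j)\le j^{|V(H)|}\exp\Big(-\min\Big\{\frac m{2j},\sqrt{\frac m{24j}}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Assume that $m\ge1$ and $j\ge2$. Let $H$ have $h$ non-isolated vertices, and let $p$ be the probability that a uniformly random map $V(H)\to[j]$ is proper. A spanning forest has at least $h/2$ edges, so $p\le e^{-h/2j}$.

We also use Janson's form of Suen's inequality~\cite[Theorem~3]{Jan}. For events with a dependency graph, it bounds the probability that none occurs by $\exp(-\min\{\mu_0^2/8\Delta_0,\ \mu_0/6\delta_0,\ \mu_0/2\})$. Here $\mu_0$ is the sum of their probabilities, $\Delta_0$ is the sum of the joint probabilities of adjacent pairs, and $\delta_0$ is the largest total probability of the neighbours of one event. For the events that an edge is monochromatic, we have $\mu_0=m/j$, $\Delta_0\le mh/j^2$ and $\delta_0\le2h/j$. Thus $-\log p\ge\min\{m/12h,\ m/2j\}$. Finally, $\max\{h/2j,\ m/12h\}\ge\sqrt{m/24j}$.
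\end{proof}

\subsection{A product formula}

The \emph{Touchard polynomial}
\[
B_m(z):=e^{-z}\sum_{j\ge0}j^mz^j/j!
\]
has as its coefficient of $z^j$ the number of partitions of an $m$-set into $j$ blocks. It satisfies
\begin{equation}\label{rec}
B_{m+1}=z(B_m+B_m')=z\sum_{j=0}^m\binom mjB_{m-j}.
\end{equation}
As in Harper~\cite{Har}, the first recurrence and Rolle's theorem give $B_m(z)=\prod_{l=1}^m(z+\gamma_{m,l})$, where $0=\gamma_{m,1}<\dots<\gamma_{m,m}$ and $\gamma_{m+1,l}\le\gamma_{m,l}$.

Fix $y>0$. Let $Y$ be Poisson with mean $y$. Let $J_m$ be a sum of independent Bernoulli variables with means $y/(y+\gamma_{m,l})$, $l\in[m]$, so that its generating function is $B_m(yz)/B_m(y)$. With all summands independent, put
\[
Y_m:=Y+J_m,\qquad S_{\bm m}:=Y+\sum_iJ_{m_i}.
\]
Classifying the colourings of $K_{\bm m}$ by the number of colours used on each part gives
\begin{equation}\label{prod}
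P(K_{\bm m};q')=q'!\,e^yy^{-q'}\,\pr(S_{\bm m}=q')\prod_iB_{m_i}(y).
\end{equation}
The same count shows that, conditioned on $S_{\bm m}=q$, the variables $Y$ and $J_{m_i}$ have the law of the number of unused colours and the number of colours on part $i$ in a uniformly random proper $q$-colouring.

We have $\pr(Y_m=j)\propto j^my^j/j!$. Therefore $h_m:=\E Y_m$ satisfies
\begin{equation}\label{h}
h_m=\frac{B_{m+1}(y)}{B_m(y)}\le y+m,\qquad h_{m+1}-h_m=\frac{\Var Y_m}{h_m}.
\end{equation}

\begin{lemma}\label{ratio}
Suppose that $\Var S_{\bm m}\to\infty$ and $\E S_{\bm m}=q+o(\Var S_{\bm m})$. Let $\rho_i:=P(K_{\bm m+\bm e_i})/P(K_{\bm m})$, where $m_i=0$ is allowed. Then
\[
\rho_i=(1+o(1))h_{m_i},\qquad\rho_i-\rho_l=(1+o(1))(h_{m_i}-h_{m_l}).
\]
\end{lemma}

\begin{proof}
Write $S=S_{\bm m}$. The number $\rho_i$ is the mean number of colours available to a new vertex in part $i$, so $\rho_i=\E(Y+J_{m_i}\mid S=q)$. For Bernoulli summands $X,X'$ of $S$ with means $p,p'$, we have
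\begin{gather*}
\E(Y\mid S=q)=y\,\frac{\pr(S=q-1)}{\pr(S=q)},\qquad\E(X\mid S=q)=p\,\frac{\pr(S-X=q-1)}{\pr(S=q)},\\
\E(X-X'\mid S=q)=(p-p')\,\frac{\pr(S-X-X'=q-1)}{\pr(S=q)}.
\end{gather*}
Each fraction is $1+o(1)$, uniformly, by Lemma~\ref{bern}(c). This proves the first estimate. For the second, let $m_i\ge m_l$ and pair the summands of $J_{m_i}$ and $J_{m_l}$ in order, padding the latter with zeros. Since $\gamma_{m,j}$ does not increase with $m$, all the differences $p-p'$ are non-negative, so the estimates can be summed.
\end{proof}

For $x\ge0$, define $a(x)\ge y$ by $a(x)\log(a(x)/y)=x$, and put
\[
F(x):=x\log a(x)-x+a(x)-y.
\]
Then $a'(x)=a(x)/(a(x)+x)$, $F(0)=0$ and $F'(x)=\log a(x)$. For $m\ge1$ we have
\begin{equation}\label{saddle}
|h_m-a(m)|\le2,\qquad\log B_m(y)\le F(m).
\end{equation}
Indeed, the ratio $\pr(Y_m=j+1)/\pr(Y_m=j)=(1+1/j)^my/(j+1)$ exceeds $1$ when $j+1\le a(m)$ and is below $1$ when $j\ge a(m)$. So the first bound follows from Lemma~\ref{bern}(a). For the second, use $B_m(y)=\E Y^m\le(m/e\tau)^m\,\E e^{\tau Y}$ with $\tau=m/a(m)$.

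\subsection{The parameters and a common upper bound}

From now on, suppose that Theorem~\ref{main} is false. Take a sequence of counterexamples $(r,q,n)$ with $q/r^2\to\infty$. Asymptotic notation refers to this sequence, and assertions are made for all sufficiently late terms. Implied constants, and the positive constants denoted by $c$, do not depend on the term. In particular, they do not depend on $r$.

As $y$ runs over $(0,\infty)$, the mean of $S_{\bm s}$ increases continuously from $r$ to $\infty$. Choose $y$ so that $\E S_{\bm s}=q$, and put
\[
a:=a(s),\qquad\theta:=\frac sa,\qquad\nu:=\frac{a^2}{a+s},\qquad V:=\Var S_{\bm s},\qquad p(\bm m):=\pr(S_{\bm m}=q).
\]
Thus $y=ae^{-\theta}$ and $y\le V\le q$. By~\eqref{saddle} we have $|h_{s_i}-a|\le3$. Since $q=\sum_ih_{s_i}-(r-1)y$, it follows that $a\ge q/r-3$. Consequently
\begin{equation}\label{basic}
r=o(a),\qquad q=o(a^2),\qquad p(\bm s)=\Omega(q^{-1/2}),
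\end{equation}
where the last bound comes from Lemma~\ref{bern}(a) and Chebyshev's inequality. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[] \textbf{Case I:} $\theta\to0$.
\item[] \textbf{Case II:} $\theta=\Omega(1)$ and $\nu\to\infty$.
\item[] \textbf{Case III:} $\nu=O(1)$, so that $\theta=\Omega(a)$.
\end{itemize}

\begin{lemma}\label{laplace}
In Cases II and III, if $m=(1+o(1))s$ then $\log B_m(y)\ge F(m)-O(\theta)$. In Case II we also have $\Var Y_m=(1+o(1))\nu$.
\end{lemma}

\begin{proof}
Let $\omega(j)$ be the logarithm of $e^{-y}j^my^j/j!$, extended to real $j>0$ by the gamma function. This function is concave, and $a(m)=(1+o(1))a$. Stirling's formula gives
\[
\omega(a(m))=F(m)-\tfrac12\log a+O(1),\qquad\omega'(a(m))=O(1/a),
\]
and $\omega''(j)=-(1+o(1))/\nu$ for $j=(1+o(1))a$. Summing $e^{\omega(j)}$ over the integers in $[a(m),a(m)+1+\sqrt\nu\,]$, we obtain
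\[
\log B_m(y)\ge F(m)-\tfrac12\log(a/\nu)-O(1+1/\nu)=F(m)-O(\theta).
\]
If $\nu\to\infty$, these estimates show that $(Y_m-a(m))/\sqrt\nu$ tends to a standard normal variable. Concavity of $\omega$ gives uniformly exponential tails, so the variance converges too.
\end{proof}

The next lemma serves both Case II and Case III. In these cases, set
\[
\mu:=\frac2s\Big(1-\frac{1-e^{-\theta}}\theta\Big),\qquad\Gamma(\bm m):=\sum_i\frac{m_i(m_i-s)^2}{s(s+m_i)}.
\]
Note that $0<\mu s<\min\{\theta,2\}$.

\begin{lemma}\label{env}
In Cases II and III there is $\beta=\log a-\mu s+o(1)$ such that, whenever $n':=\sum_im_i\le n$,
\[
\sum_i\log B_{m_i}(y)\le\beta n'+\mu b(K_{\bm m})-c\,\Gamma(\bm m)+O(n/a^2).
\]
Moreover, $\sum_i\log B_{s_i}(y)=\beta n+\mu b(T)+O(n/a^2)$.
\end{lemma}

\begin{proof}
Let $g(x):=F(x)/x=\int_0^1\log a(tx)\,dt$. Direct calculation gives $g'(s)=\mu/2$ and $g(s)=\log a-\mu s/2$. Also
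\[
-g''(x)=\int_0^1\frac{t^2(1+a'(tx))}{(a(tx)+tx)^2}\,dt\in\Big[\frac1{3(a(x)+x)^2},\ \frac2{x^2}\Big].
\]
As $a(x)$ increases and $a(x)/x$ decreases, we have $a(x)+x\le(1+1/\theta)\max\{x,s\}$. Comparing $g$ with its tangent at $s$, we get
\begin{equation}\label{tangent}
F(x)\le(\log a-\mu s)x+\frac{\mu x^2}2-c\,\frac{x(x-s)^2}{s(s+x)}.
\end{equation}
When $|x-s|\le1$, the two sides differ by $O(1/s)$.

Put $E(x):=\log B_x(y)-F(x)$ for integers $x$. We have $E(x)\le0$, and $E(k)=O(\theta)$ by Lemma~\ref{laplace}. Define $\beta:=\log a-\mu s+E(k)/s$, noting that $E(k)/s=O(1/a)$. It remains to bound $\tilde E(x):=E(x)-xE(k)/s$.

For $s/2\le x\le2s$, equations~\eqref{h} and~\eqref{saddle} give
\[
E(x+1)-E(x)=\log h_x-\int_x^{x+1}\log a(t)\,dt=O(1/a).
\]
So $\tilde E(x)=O((|x-s|+1)/a)$ in this range. By the AM--GM inequality, this is at most half of the term subtracted in~\eqref{tangent}, plus $O(x/a^2)$. Outside this range, $\tilde E(x)\le O(x/a)$, whereas the subtracted term is $\Omega(x)$. Summing over the parts proves the first assertion. For $\bm s$, each part contributes an error $O(1/s+1/a)=O(s/a^2)$.
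\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We reach a contradiction in each of the three cases.

\subsection{Case I: many colours}

Here $y=(1+o(1))a$. So $r,s=o(y)$ and $n,q=o(y^2)$. We begin by expanding $\log B_m(z)$ for complex $z$. Let $\nabla$ denote the forward difference in $m$.

\begin{claim}\label{diff}
For $m\le N$ and $|z|\ge20N$, we can write $B_m(z)=z^me^{\ell_z(m)}$, with $\ell_z(m)$ analytic in $z$ and $\ell_z(0)=0$. For $m\le N-3$ we have
\[
\nabla^2\ell_z(m)=\frac{1+O(N/|z|)}z,\qquad\nabla^3\ell_z(m)=-\frac{2+O(N/|z|)}{z^2}.
\]
\end{claim}

\begin{proof}
Put $w=1/z$ and $H_m(w):=B_{m+1}(z)/(zB_m(z))$. By~\eqref{rec},
\[
H_m=\sum_{j=0}^m\binom mj\frac{w^j}{H_{m-1}\cdots H_{m-j}}.
\]
Induction gives $|H_m-1|\le(1+2|w|)^m-1\le1/2$ for $m\le N$ and $|w|\le1/(5N)$. Thus $\varphi_m:=\log H_m=O(N|w|)$ is analytic on this disc, and we set $\ell_z(m):=\sum_{j<m}\varphi_j$.

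The first recurrence in~\eqref{rec} gives $\nabla H_m=w-w^2\varphi_m'(w)$. By Cauchy's estimate, both $\nabla H_m$ and $\nabla\varphi_m$ equal $w+O(N|w|^2)$ for $|w|\le1/(10N)$. Applying Cauchy's estimate again, for $|w|\le1/(20N)$ we get
\[
\nabla^2H_m=-w^2(\nabla\varphi_m)'=-w^2(1+O(N|w|)).
\]
Hence
\[
H_{m+2}H_m-H_{m+1}^2=H_{m+1}\nabla^2H_m-\nabla H_m\nabla H_{m+1}=-2w^2(1+O(N|w|)).
\]
So $\nabla^2\varphi_m=\log(H_{m+2}H_m/H_{m+1}^2)$ satisfies the same estimate.
\end{proof}

Fix a small constant $c_0>0$. For $y/2\le|z|\le2y$ and integers $0\le x\le c_0y$, write
\[
\ell_z(x)=\beta_zx+\mu_zx^2/2-\delta_z(x),
\]
where $\beta_z$ and $\mu_z$ are chosen so that $\delta_z(k)=\delta_z(k+1)=0$. A divided difference at integer nodes is a convex combination of divided differences of the same order at consecutive nodes. So Newton's interpolation formula and Claim~\ref{diff} give
\begin{equation}\label{delta}
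\beta_z=o(1),\qquad\mu_z=\frac{1+o(1)}z,\qquad\delta_z(x)=(1+O(c_0))\frac{x(x-k)(x-k-1)}{3z^2}.
\end{equation}
For $z=y$, use the same definition of $\delta_y(x)$ also when $x>c_0y$. For such $x$, the bound in~\eqref{h} gives $\ell_y(x)\le\sum_{j<x}\log(1+j/y)\le(1/2-c)x^2/y$. Therefore
\begin{equation}\label{giant}
\delta_y(x)=\Omega(x^2/y)\qquad(x>c_0y).
\end{equation}

Let $K_{\bm n}$ have order $n$, and put
\[
d:=\frac{b(K_{\bm n})-b(T)}y,\qquad\eta:=\sum_i\delta_y(n_i),\qquad R:=\frac{p(\bm n)}{p(\bm s)}.
\]
Then $\eta\ge0$, with equality only if $\Delta(K_{\bm n})=0$. By~\eqref{prod},
\begin{equation}\label{PR}
P(K_{\bm n})=P(T)\,e^{y\mu_yd-\eta}R.
\end{equation}

To estimate $R$, let $\chi(t):=\E e^{it(S_{\bm s}-q)}$, and for a function $\psi$ write
\[
\langle\psi\rangle:=\int_{-\pi}^\pi\psi\chi\,dt\Big/\int_{-\pi}^\pi\chi\,dt.
\]
By Lemma~\ref{bern}, we have $|\chi(t)|\le e^{-cVt^2}$ and $\int\chi=(1+o(1))\sqrt{2\pi/V}$. The same lemma gives $\langle t^2\rangle=(1+o(1))/V$ and
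\[
\langle e^{-it}\rangle=\pr(S_{\bm s}=q+1)/\pr(S_{\bm s}=q)=1+O(1/V).
\]
Let $\psi_0(t):=y(\mu_{ye^{it}}-\mu_y)$. By~\eqref{delta} and Cauchy's estimate, $\psi_0(t)=\kappa(e^{-it}-1)+O(t^2)$ with $\kappa=1+o(1)$. Hence
\[
\lambda:=\langle\psi_0\rangle=O(1/V),\qquad\langle\psi_0^2\rangle=-(1+o(1))/V.
\]
The number $\lambda$ is real, by conjugate symmetry, and does not depend on $\bm n$.

\begin{claim}\label{Rclaim}
For every $\bm n$ with sum $n$, we have $R\le e^{\lambda d+\eta/2}$.
\end{claim}

\begin{proof}
Otherwise choose a counterexample $\bm n$ for each term of a subsequence. We pass to further subsequences as needed.

We have $2y|d|\le n+\sum_in_i|n_i-k|$. Apply the Cauchy--Schwarz inequality and~\eqref{delta} to the parts of size at most $c_0y$, and apply~\eqref{giant} to the others. This yields
\begin{equation}\label{dbound}
|d|=O\big(n/y+\sqrt{n\eta}+\eta\big)=o\big(y(1+\eta)\big).
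\end{equation}
In particular, $\lambda d=o(1+\eta)$. If $\eta\ge\sqrt y$, then $R\le1/p(\bm s)=O(\sqrt q)=e^{o(\eta)}$, a contradiction.

So $\eta<\sqrt y$, and by~\eqref{giant} all parts have size at most $c_0y$. Then
\[
\E e^{it(S_{\bm n}-q)}=\chi(t)e^{A(t)},\qquad A(t):=d\,\psi_0(t)-\sum_i\big(\delta_{ye^{it}}(n_i)-\delta_y(n_i)\big).
\]
By~\eqref{delta}, the last sum is $O(\eta)$ on the strip $|\operatorname{Im}t|\le1/2$. It vanishes at $t=0$, so it is $O(\eta|t|)$ for real $t$. Differentiating at $0$ gives
\[
\E S_{\bm n}=q-\kappa d+O(\eta),\qquad\Var S_{\bm n}=V+O(|d|+\eta).
\]

Suppose that $\eta\to\infty$. Since $\Var S_{\bm n}\ge y$, Lemma~\ref{bern}(b) and~\eqref{dbound} give
\[
R^2=O(V/\Var S_{\bm n})=O\big(1+(|d|+\eta)/y\big)=O(\eta),
\]
a contradiction. So we may assume that $\eta=O(1)$. Then $d=o(V)$, $\lambda d=o(1)$ and $\Var S_{\bm n}=(1+o(1))V$. If $d^2=\Omega(V)$, then Lemma~\ref{bern}(b) gives $R\le1-c$, again a contradiction.

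It remains to consider $d=o(\sqrt V)$. We have $|A(t)|=O((|d|+\eta)|t|)$, so Taylor's formula gives
\begin{align*}
R=\langle e^A\rangle&=1+\langle A\rangle+\tfrac12\langle A^2\rangle+O\big((|d|+\eta)^3V^{-3/2}\big)\\
&=1+\lambda d-\big(\tfrac12+o(1)\big)\frac{d^2}V+o(\eta)\ \le\ e^{\lambda d+\eta/2}.
\end{align*}
This final contradiction proves the claim.
\end{proof}

Put $\mu^*:=\mu_y+\lambda/y$. By~\eqref{PR} and Claim~\ref{Rclaim}, we have $\Phi_{\mu^*}(K_{\bm n})\le\Phi_{\mu^*}(T)e^{-\eta/2}$ for every $\bm n$. Corollary~\ref{crit} now shows that $(r,q,n)$ is not a counterexample.

\subsection{Case II: the intermediate range}

Let $K_{\bm n}$ maximise $\Phi_\mu$ among complete multipartite graphs of order $n$. By Corollary~\ref{crit}, it suffices to prove that $K_{\bm n}\cong T$.

We have $y/\nu=(1+\theta)e^{-\theta}\le1-c$. So Lemma~\ref{laplace} gives $\Var J_m=\Var Y_m-y=\Theta(\nu)$ for $m=(1+o(1))s$. In particular, $V=\Theta(r\nu)$ and $p(\bm s)=\Theta(V^{-1/2})$. By~\eqref{prod} and Lemma~\ref{env}, the quantity $\Gamma:=\Gamma(\bm n)$ satisfies
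\begin{equation}\label{Gam}
c\,\Gamma\le O(n/a^2)+\log\big(p(\bm n)/p(\bm s)\big).
\end{equation}
Thus $\Gamma=O(n/a^2+\log q)=o(s)$. It follows that every part is either \emph{small}, of size $o(s)$, or \emph{large}, of size $(1+o(1))s$. The small parts have total size $O(\Gamma)$.

There are therefore $\Theta(r)$ large parts. Hence $\Var S_{\bm n}=\Omega(V)$ and $p(\bm n)=O(p(\bm s))$. Substituting this into~\eqref{Gam} gives
\[
\Gamma=O(1+n/a^2)=O(1+r/\nu).
\]
By~\eqref{basic} and the assumptions of Case II, this is $o(s/r)$, $o(a)$ and $o(V)$. The Cauchy--Schwarz inequality now gives
\[
\sum_{i\text{ large}}|n_i-s|=O(\sqrt{rs\Gamma})=o(s),
\]
so there are exactly $r$ large parts.

Let $\bm m$ be obtained from $\bm n$ by deleting any one vertex. We use~\eqref{saddle}, the bound $a'(x)=O(a/s)$ for $x$ near $s$, and the bound $\E J_m\le m$ for small parts. These give
\[
|\E S_{\bm m}-q|=O\Big(r+\frac as\sqrt{rs\Gamma}+\Gamma\Big)=O\big(r+\sqrt{V\Gamma}+\Gamma\big)=o(V).
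\]
So Lemma~\ref{ratio} applies to $\bm m$. Observe that
\begin{equation}\label{move}
\frac{\Phi_\mu(K_{\bm m+\bm e_i})}{\Phi_\mu(K_{\bm m+\bm e_l})}=\frac{\rho_i}{\rho_l}\,e^{-\mu(m_i-m_l)}.
\end{equation}

Suppose that there is a small part $l$. Take $\bm m=\bm n-\bm e_l$ and let $i$ be large. Then $\rho_i=(1+o(1))a$, while $\rho_l\le(1+o(1))(y+m_l)=(e^{-\theta}+o(1))a$. Also $\mu(m_i-m_l)=\mu s+o(1)$. As $\mu s<2$ and $\theta-\mu s=\Omega(1)$, the ratio~\eqref{move} exceeds $1$. This contradicts maximality, so all parts are large.

Suppose next that $n_i\ge n_l+2$, and take $\bm m=\bm n-\bm e_i$. By~\eqref{h} and Lemmas~\ref{ratio} and~\ref{laplace},
\[
\log\frac{\rho_i}{\rho_l}\le\frac{\rho_i-\rho_l}{\rho_l}=(1+o(1))\frac{(m_i-m_l)\nu}{a^2}=(1+o(1))\frac{m_i-m_l}{a+s}.
\]
On the other hand,
\[
\mu(a+s)=1+\frac{\theta^2-2+2(1+\theta)e^{-\theta}}{\theta^2}\ge1+c.
\]
Indeed, the numerator vanishes at $0$ and has derivative $2\theta(1-e^{-\theta})>0$, and the fraction tends to $1$ as $\theta\to\infty$. So~\eqref{move} is less than $1$, again contradicting maximality. Hence $K_{\bm n}\cong T$.

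\subsection{Case III: few colours}

Here $s=\Omega(a^2)$, $y\to0$, $\mu s\to2$ and $q/r=a+O(1)$. Put
\[
L:=n/a^2+\log q.
\]
Then $r=O(L)$, $L=o(\theta)$ and $rL=o(s)$.

Let $G$ maximise $\Phi_\mu$ among graphs of order $n$ with \emph{at least} $t_r(n)$ edges. It suffices to prove that $G\cong T$. Note that adding edges to $G$ cannot increase $\Phi_\mu$.

A complete multipartite graph $K_{\bm m}$ of order at most $n$ has $\Gamma(\bm m)=\Omega(\Delta(K_{\bm m})/sn)$. So~\eqref{prod} and Lemmas~\ref{zykov} and~\ref{env} show that \emph{every} graph $H$ of order $n'\le n$ satisfies
\begin{equation}\label{all}
P(H;q')\le q'!\,e^yy^{-q'}\exp\Big(\beta n'+\mu b(H)-\frac{c\,\Delta(H)}{sn}+O(L)\Big)
\end{equation}
for every $q'\in\mathbb N$. In the other direction, by~\eqref{prod},~\eqref{basic} and Lemma~\ref{env},
\begin{equation}\label{low}
\Phi_\mu(G)\ge\Phi_\mu(T)\ge q!\,e^yy^{-q}e^{\beta n-O(L)}.
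\end{equation}
Hence $\Delta(G)=O(snL)=o(s^3)$.

\begin{claim}\label{approx}
There is a partition $V(G)=X\cup U_1\cup\dots\cup U_{r'}$ with $|X|=o(s)$ such that $|U_i|=(1+o(1))s$ and $|A_v\triangle U_i|=o(s)$, uniformly over all $i$ and $v\in U_i$.
\end{claim}

\begin{proof}
We have
\[
\sum_v\Big((x_v-s)^2+\sum_{u\in A_v}|A_u\triangle A_v|\Big)\le4\Delta(G)+n\le\eps^3s^3
\]
for some $\eps=o(1)$. Call $v$ \emph{good} if its summand is at most $\eps^2s^2$, and let $X$ consist of the other vertices. Then $|X|\le\eps s$. A good vertex $v$ has $|x_v-s|\le\eps s$, and all but at most $\eps s$ vertices $u\in A_v$ satisfy $|A_u\triangle A_v|\le\eps s$.

Therefore, for good $v$ and $v'$, either $|A_v\cap A_{v'}|\le2\eps s$ or $|A_v\triangle A_{v'}|\le2\eps s$. It follows that the second alternative is an equivalence relation on good vertices. Let $U_1,\dots,U_{r'}$ be its classes.

If $v\in U_i$, then $|A_v\setminus U_i|\le2\eps s$. Now count the pairs $(u,w)$ with $u\in U_i$ and $w\in(A_u\cap A_v)\setminus X$. This gives $|U_i|(s-4\eps s)\le(s+\eps s)^2$, and the claim follows.
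\end{proof}

The next claim is the main use of~\eqref{all}. It says that no colour is likely to be confined to a set noticeably smaller than a part of $T$.

\begin{claim}\label{confine}
Let $Z\subseteq V(G)$ with $|Z|\le0.9s$. In a uniformly random proper $q$-colouring of $G$, the probability that some colour class is contained in $Z$ is at most $e^{-\theta/20}$.
\end{claim}

\begin{proof}
The number of such colourings is at most $q\sum_IP(G-I;q-1)$, where $I$ ranges over the independent subsets of $Z$. For such $I$, we have $b(G)-b(G-I)=\sum_{v\in I}(x_v-|I|/2)$. By~\eqref{all} with $q'=q-1$ and by~\eqref{low}, the probability is at most
\[
y\,e^{O(L)}\sum_I\prod_{v\in I}e^{-\beta-\mu(x_v-|I|/2)}.
\]
Each factor in the product equals $(1+o(1))a^{-1}e^{\mu(s-x_v+|I|/2)}$. This is at most $8/a$, because $|I|\le x_v$ and $\mu s<2$. So the sets with $|I|>100\theta$ contribute at most $\sum_{i>100\theta}(8e\theta/i)^i\le1$ to the sum.

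For the other sets, $\mu|I|=o(1)$, so the factor is $(1+o(1))/a$ for each $v\notin X$. These sets contribute at most
\[
\exp\big(((1+o(1))|Z|+8|X|)/a\big)\le e^{(0.9+o(1))\theta}.
\]
The claim follows, since $y=ae^{-\theta}$ and $L+\log a=o(\theta)$.
\end{proof}

\begin{claim}\label{join}
There is a partition $V(G)=V_1\cup\dots\cup V_r$ such that all pairs in different parts are adjacent. Writing $n_i:=|V_i|$ and $m:=\sum_ie(G[V_i])$, we have
\[
m=O(sL),\qquad\sum_i(n_i-s)^2=O(sL).
\]
\end{claim}

\begin{proof}
Let $u,v$ be non-adjacent. Adding the edge $uv$ cannot increase $\Phi_\mu$, so they receive the same colour with probability at least $1-e^{-\mu}\ge1/s$. As $\theta=\Omega(\sqrt s)$, this exceeds $e^{-\theta/20}$. When they do receive the same colour, its class lies in $A_u\cap A_v$. By Claim~\ref{confine},
\begin{equation}\label{common}
|A_u\cap A_v|>0.9s\qquad\text{whenever }u\in A_v.
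\end{equation}
This also holds for $u=v$, when the probability is $1$. In particular, $G$ is complete between any two of the sets $U_i$.

By~\eqref{common}, every set $A_v$ meets some $U_i$, and whenever it does we have $|A_v\cap U_i|\ge0.8s$. Suppose that $A_v$ meets two sets $U_i$ and $U_j$. Then $v\in X$. The colour of $v$ cannot appear on both sets, so it is absent from one of them, say $U_i$, with probability at least $1/2$. Joining $v$ to all of $U_i$ then multiplies $\Phi_\mu$ by at least $e^{0.8\mu s}/2>1$, which is impossible.

So the sets $V_i:=\{v:A_v\cap U_i\ne\emptyset\}$, $i\in[r']$, partition $V(G)$. They satisfy $U_i\subseteq V_i\subseteq U_i\cup X$. Vertices $u,v$ in different parts have $A_u\cap A_v\subseteq X$, so they are adjacent by~\eqref{common}.

Now apply Lemma~\ref{zykov} again, this time with $K$ being the complete multipartite graph with parts $V_1,\dots,V_{r'}$. A complete multipartite graph containing $K$ has all parts of size at most $2s$, and so it has $\Gamma=\Omega(\Delta/s^2)$. Hence~\eqref{all} holds for $G$ with $s^2$ in place of $sn$. Together with~\eqref{low}, this gives $\Delta(G)=O(s^2L)$.

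The ends of an edge inside $V_i$ have at least $1.6s-|U_i|\ge s/2$ common non-neighbours. So $m\le2\Delta(G)/s=O(sL)$. For $v\in V_i$, we have $n_i-s=(x_v-s)+d'_v$, where $d'_v\le2s$ is the degree of $v$ in $G[V_i]$. Therefore
\[
\sum_in_i(n_i-s)^2=O\big(\Delta(G)+n+sm\big)=O(s^2L),
\]
and so $\sum_i(n_i-s)^2=O(sL)$. Finally, $r'=O(r)$ and $|r'-r|s=|\sum_i(n_i-s)|=O(\sqrt{rsL})=o(s)$. Thus $r'=r$.
\end{proof}

If $m=0$, then $G$ is $r$-partite with at least $t_r(n)$ edges, so $G\cong T$. Assume that $m\ge1$, and put
\[
\Lambda:=\min\{m/a,\sqrt{m/a}\}.
\]
Since $m=O(sL)=o(s^2/a)$, we have $1/a\le\Lambda=o(\theta)$ and $\mu m=o(\Lambda)$. We will show that the edges inside the parts cost a factor $e^{-c\Lambda}$, while unequal part sizes gain only a factor $e^{o(\Lambda)}$.

For $\bm n'\in\mathbb N^r$ with sum $n$, let
\[
W(\bm n'):=\sum_{\bm j}\binom q{j_1,\dots,j_r}\prod_{i=1}^rj_i^{\,n_i'},
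\]
where $\bm j$ ranges over the vectors of positive integers with sum $q$. This counts the ways to split the colours into $r$ palettes and then colour each part from its own palette. Let $\bm j$ be random, with probabilities proportional to the terms of this sum, and put $\xi_i:=\log(rj_i/q)$.

\begin{claim}\label{palette}
If $\sum_i(n_i'-s)^2=O(sL)$, then $\E\|\bm\xi\|^2=o(1/a)$ and $\pr(\max_ij_i>3a)\le e^{-cs}$.
\end{claim}

\begin{proof}
Put $z_i:=n_i'-s$ and $Q:=\sum_i(e^{\xi_i}-1-\xi_i)=-\sum_i\xi_i$. Then $Q\ge\|\bm\xi\|^2/(2+\|\bm\xi\|)$. The term of $W(\bm n')$ indexed by $\bm j$ is its multinomial coefficient times
\[
(q/r)^n\exp(-sQ+\bm z\cdot\bm\xi).
\]
A vector $\bm j$ with entries as equal as possible has the largest multinomial coefficient. It also has $\|\bm\xi\|^2=O(r/a^2)$, so its exponent $-sQ+\bm z\cdot\bm\xi$ is $O(L)$.

For every $\bm j$ we have $\bm z\cdot\bm\xi\le sQ/4+O(L)$. This follows from the AM--GM inequality if $\|\bm\xi\|\le1$, and from $\|\bm z\|=o(s)$ otherwise. Thus $\bm j$ has probability at most $e^{O(L)-3sQ/4}$.

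Since $s=\Omega(a^2)$, we have $s(e^{\xi_i}-1-\xi_i)\ge c\,|j_i-q/r|-O(1)$. Summing over each coordinate separately gives $\sum_{\bm j}e^{-sQ/4}=e^{O(r)}$. Hence $\E e^{sQ/2}\le e^{O(L)}$.

As $\|\bm\xi\|^2\le3Q+9Q^2$, we obtain $\E\|\bm\xi\|^2=O(L/s)=o(1/a)$. If some $j_i>3a$, then $Q\ge c$, which gives the second assertion.
\end{proof}

Every proper colouring of $G$ uses disjoint sets of colours on the parts $V_i$. Apply Lemma~\ref{cost} to each $G[V_i]$ whenever $\max_ij_i\le3a$. The function $x\mapsto\min\{x,\sqrt x\}$ is subadditive, so Claim~\ref{palette} gives
\begin{equation}\label{upper}
P(G)\le W(\bm n)\big(e^{-c\Lambda}+e^{-cs}\big)\le W(\bm n)\,e^{-c\Lambda/2}.
\end{equation}

In the count $W(\bm s)$, a colouring of $T$ that uses all $q$ colours appears exactly once. Given palettes of size at most $3a$, the proportion of colourings that miss some colour is at most $qe^{-k/3a}=o(1/a)$. Thus
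\begin{equation}\label{lower}
P(T)\ge(1-o(1/a))W(\bm s)=W(\bm s)\,e^{-o(\Lambda)}.
\end{equation}

It remains to compare $W(\bm n)$ with $W(\bm s)$. Let $D:=t_r(n)-e(K_{\bm n})$, so that $0\le D\le m$.

Suppose first that $m\ge a$. We have $\sum_i(n_i-s)^2=2D+\sum_i(s_i-s)^2\le2m+r$, so $\|\bm n-\bm s\|=O(\sqrt m)$. By Jensen's inequality and Claim~\ref{palette}, with $\bm n'=\bm n$,
\[
W(\bm s)/W(\bm n)=\E e^{(\bm s-\bm n)\cdot\bm\xi}\ge e^{-\|\bm n-\bm s\|\,\E\|\bm\xi\|}=e^{-o(\Lambda)}.
\]

Suppose instead that $m<a$. We pass from $\bm n$ to a permutation of $\bm s$ in steps. Each step moves a vertex from a part $i$ to a part $l$ with $d:=n_i'-n_l'\ge2$, where $\bm n'$ is the current vector. The step adds $d-1$ edges and decreases $\sum_i(n_i'-s)^2$, so Claim~\ref{palette} applies throughout.

With $\zeta:=\xi_i-\xi_l$, the step multiplies $W$ by $\E e^{-\zeta}\ge e^{-\E\zeta}$. Pairing each $\bm j$ with the vector obtained by swapping $j_i$ and $j_l$, we see that
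\[
\E\zeta=\E\big(\zeta\tanh(d\zeta/2)\big)\le\tfrac d2\,\E\zeta^2=(d-1)\cdot o(1/a).
\]
The numbers $d-1$ sum to $D\le m$. So again $W(\bm s)\ge W(\bm n)e^{-o(\Lambda)}$.

Combining this with~\eqref{upper},~\eqref{lower} and $e(G)-t_r(n)\le m$, we conclude that
\[
\frac{\Phi_\mu(G)}{\Phi_\mu(T)}\le\exp\big(-c\Lambda/2+o(\Lambda)+\mu m\big)<1.
\]
This contradicts the choice of $G$. Hence $G\cong T$, which finishes Case III and the proof of Theorem~\ref{main}.\hfill$\square$

\section{Concluding remarks}\label{remarks}

In Cases I and II we proved more than was needed. There is a number $\mu$ such that
\[
P(G;q)\le P(T;q)\,e^{-\mu(e(G)-t_r(n))}
\]
for all graphs $G$ of order $n$, whatever their size. This cannot hold in general. Let $r=2$, fix an odd $q$ and let $n\to\infty$. Comparison with $T_3(n)$ forces $\mu=O(1/n)$. On the other hand, moving $\eps n$ vertices between the parts of $T_2(n)$ loses only $O(\eps^2n^2)$ edges and multiplies the number of colourings by $e^{\Omega(\eps n)}$. This is why Case III needs a separate argument.

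Two questions remain. The first is whether the conjecture has any exceptions at all when $r=2$; our result leaves finitely many pairs $(n,q)$ undecided. The second is the exact order of $q^*(r)$. In Case III, rounding the palette sizes to integers costs a factor $e^{O(n/a^2)}$, while losing one colour costs a factor of about $e^{s/a}$. Our argument needs the former to be negligible beside the latter, which is the condition $r^2=o(q)$. The approximate result of Ma and Naves suggests that a further logarithmic factor can be saved.

\begin{conjecture}
We have $q^*(r)=O(r^2/\log r)$.
\end{conjecture}

\end{document}
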